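\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\eq#1{Eq.~(\ref{#1})}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \textit{#2}\medskip}

\begin{document}

\title{EMERGENT GRAVITY TO ALL ORDERS IN DERIVATIVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Padmanabhan obtained Lanczos-Lovelock gravity, with the cosmological constant as an integration constant, by extremising a functional of normalised vector fields. The coefficients of his functional were assumed to be covariant, divergence-free and built from the undifferentiated curvature. I ask what the principle predicts without these assumptions. Part 1 describes the problem and the known uniqueness theorems.

Part 2 proves that \textit{in four dimensions the principle gives Einstein's equations exactly.} The gravitational density may be any smooth function of $\nabla_an_b$. It may depend on any finite number of derivatives of the metric, on additional fields and on the coordinates. One requires only that every background solves the equations for some source, and that the strain and rotation of $n_a$ do not mix at quadratic order. The second order character of the field equations, their covariance and the constancy of $G$ all follow.

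Part 3 shows that, in $D$ dimensions and with any number of derivatives, the Lanczos-Lovelock coefficients are the only covariant, parity-even ones built from the metric, through the order in curvature at which their series ends. Beyond that order there are infinitely many other consistent theories for every $D\geq5$. There are also infinitely many for $D=4$ if strain and rotation may mix. Neither of these two restrictions can therefore be removed from the theorem of Part 2.
\end{abstract}

\maketitle
\tableofcontents

\section{The cosmological constant as an integration constant}

\subsection{The variational principle}

A constant added to the matter Lagrangian changes $T_{ab}$ by a multiple of $g_{ab}$. It has no effect on matter, but in the usual action principle it changes the geometry. Padmanabhan \cite{tp}, extending work with Paranjape on null vectors \cite{pp}, proposed a principle in which gravity is insensitive to this shift as well. One holds the metric fixed and asks that
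\begin{equation}
S[n]=\int d^Dx\sqrt{-g}\,\left(4P^{abcd}\nabla_cn_a\nabla_dn_b-T_{ab}n^an^b\right)
\label{S0}
\end{equation}
be stationary at \textit{every} vector field $n^a$, under variations which preserve its norm. The analogy is with an elastic solid, and I shall call the coefficients $P^{abcd}$ the moduli. The derivation in ref.~\cite{tp} assumes the following.
\begin{itemize}
\item The gravitational density is quadratic in $\nabla_an_b$.
\item The moduli are of \textit{Riemann type}, meaning that they have all the algebraic symmetries of the curvature tensor, and they are identically divergence-free.
\item They are built covariantly from the metric alone.
\item They form a power series in the curvature, with no derivatives of the curvature.
\end{itemize}
They are then combinations of the Lanczos-Lovelock tensors
\begin{equation}
P_{(m)}{}^{ab}{}_{cd}=\delta^{ab\,i_1j_1\dots i_{m-1}j_{m-1}}_{cd\,k_1l_1\dots k_{m-1}l_{m-1}}\,
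R^{k_1l_1}{}_{i_1j_1}\cdots R^{k_{m-1}l_{m-1}}{}_{i_{m-1}j_{m-1}},\qquad 1\leq m\leq D/2,
\label{LL}
\end{equation}
and the field equations are those of refs.~\cite{lanczos,lovelock} with an arbitrary cosmological constant. (For a review, see \cite{pk}.)

The last assumption is hard to defend in an effective theory, in which $\nabla\nabla R$ is as important as $R^2$. It also makes the field equations of second order from the outset, so that much of the answer is already contained in Lovelock's theorem. There are plenty of candidates which it excludes. For any curvature scalar $f$, the tensor $\delta^{abi}_{cdj}\nabla_i\nabla^jf$ is of Riemann type and its divergence is of higher order in the curvature, so one might hope to cancel that divergence with further terms. The third assumption is also restrictive, since the moduli of a real medium depend on its state and on its preferred directions. One would like to know whether the principle selects the theory of gravity when it is given no such help.

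\subsection{What is known about uniqueness}

Earlier work bears on this question in three ways.
\begin{itemize}
\item
More general field equations have been obtained by adding geometrical terms in which $n^a$ is undifferentiated \cite{tp09,wu} (see also \cite{other}). As ref.~\cite{tp09} points out, a term $2E_{ab}n^an^b$ reproduces any desired equation $2E_{ab}=T_{ab}$, up to a cosmological constant. The principle can therefore be predictive only if such terms are restricted. I keep the requirement of refs.~\cite{tp,pp} that the gravitational density involves $n^a$ only through $\nabla_an_b$.
\item
For tensors with more than two indices, J.~Navarro \cite{navarro} proved that a covariant, divergence-free tensor with at most two derivatives of the metric is polynomial in the curvature, and he reduced the classification to invariant theory. Labbi \cite{labbi} proved the uniqueness of $P_{(2)}$ among tensors linear in the curvature. These are the closest results to the present ones. I know of no uniqueness theorem for $P^{abcd}$ which allows derivatives of the curvature.
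\item
For symmetric tensors with two indices, A.~Navarro and J.~Navarro \cite{nn3} have extended Lovelock's theorem to third derivatives of the metric, in the parity-even case. It cannot go further, as $f(R)$ gravity shows, unless one adds a hypothesis such as a restriction on the scaling weight \cite{ns}. At high order there are even conserved tensors which come from no action \cite{nntakens}.
\end{itemize}

We shall see that the four index problem behaves quite differently. In $D=4$ it needs no bound on the number of derivatives and no assumption of covariance (Result 2). In higher dimensions uniqueness holds through a definite order in the curvature (Result 3) and fails at sufficiently high order (Result 4).

All considerations are local and $D\geq4$. The signature is $(-,+,\dots,+)$ and $[\nabla_c,\nabla_d]n^a=R^a{}_{bcd}n^b$. Greek indices label the spatial directions of an orthonormal frame. The standard facts which I use, (A1)--(A5), are collected in the Appendix.

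\section{The rigidity of four dimensions}

\subsection{What the principle demands of the moduli}

In a coordinate ball, consider the functional
\begin{equation}
S[n]=\int d^Dx\sqrt{-g}\,\left[W\!\left(\nabla_an_b;\;x,\,g,\partial g,\dots,\partial^kg,\,\psi,\partial\psi,\dots,\partial^k\psi\right)-T_{ab}n^an^b\right].
\label{S}
\end{equation}
Here $W$ is any smooth function, $k$ is any integer and $\psi$ is any finite collection of additional real fields. The function $W$ need not be polynomial, covariant or parity invariant. I call a pair $(g,\psi)$ a background. The field equations are the statement that every nowhere vanishing $n^a$ makes $S$ stationary under compactly supported variations with $n_a\delta n^a=0$. There will be two requirements.
\begin{itemize}
\item[(R1)] Every background satisfies the field equations for some symmetric tensor $T_{ab}$.
\item[(R2)] The term quadratic in $\nabla_an_b$ in the Taylor expansion of $W$ has no cross term between the strain $\nabla_{(a}n_{b)}$ and the rotation $\nabla_{[a}n_{b]}$.
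\end{itemize}
The first says that the principle relates the geometry to a source and places no separate restriction on the background. Both hold for the functional of ref.~\cite{tp}.

Let us begin with (R1) alone. Fix a background and a source which solves the field equations. Stationarity means that
\begin{equation}
\left[\nabla_d\frac{\partial W}{\partial(\nabla_dn_b)}+2T^{ab}n_a\right]v_b=0\qquad\text{whenever }v_bn^b=0 .
\label{EL}
\end{equation}
Write the quadratic term of $W$ as $4P^{abcd}\nabla_cn_a\nabla_dn_b$ with $P^{abcd}=P^{badc}$. This defines the moduli. We replace $n^a$ by $tn^a$ in \eq{EL} and differentiate at $t=0$, which gives
\begin{equation}
\left[4P^{abcd}\nabla_d\nabla_cn_a+4(\nabla_dP^{abcd})\nabla_cn_a+T^{ab}n_a\right]v_b=0 .
\label{EL2}
\end{equation}
At any event the values of $n_a$, $\nabla_cn_a$ and $\nabla_{(c}\nabla_{d)}n_a$ can be chosen independently, and every $v_b$ is orthogonal to some non-zero $n^b$. Hence $P^{ab(cd)}$ and $\nabla_dP^{abcd}$ vanish. Using $P^{abcd}=P^{badc}$ we obtain, on every background,
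\begin{equation}
P^{abcd}=-P^{abdc}=-P^{bacd},\qquad \nabla_dP^{abcd}=0 .
\label{cond}
\end{equation}
(The antisymmetry is familiar from the theory of null Lagrangians \cite{bco}.)

For any tensor $Q^{abcd}$ antisymmetric in each pair, define
\begin{equation}
\cR^{ab}(Q)\equiv Q^{aijk}R^b{}_{ijk}.
\end{equation}
The first term in the bracket of \eq{EL2} is now $-2P^{abcd}R_{aecd}n^e=-2\cR^{be}(P)n_e$. Every vector is therefore an eigenvector of $2\cR-T$, so that
\begin{equation}
2\cR_{ab}(P)-T_{ab}=\lambda g_{ab}
\label{field}
\end{equation}
for some function $\lambda$. Any other source obeying \eq{field} differs from this one by a multiple of $g_{ab}$, which drops out of \eq{EL}. Thus \eq{field} is the full content of the field equations, even when $W$ is nonlinear.

We shall repeatedly use the Ricci identity in the form
\begin{equation}
2\nabla_c\nabla_dQ^{abcd}=R^a{}_{ecd}Q^{ebcd}+R^b{}_{ecd}Q^{aecd}=\cR^{ab}(Q)-\cR^{ba}(Q).
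\label{ricci}
\end{equation}
The terms containing the Ricci tensor vanish by the antisymmetry in $cd$. In particular, \eq{cond} makes $\cR_{ab}(P)$ symmetric, so $T_{ab}=2\cR_{ab}(P)$ is an allowed source for the quadratic functional. We have shown:

\result{1}{If (R1) holds, the moduli satisfy \eq{cond} on every background and the field equations are equivalent to \eq{field}. Conversely, if $P^{abcd}$ satisfies \eq{cond} on every background, the functional in \eq{S0} satisfies (R1).}

For a quadratic $W$ the same conclusion follows if one uses only null vectors, as in ref.~\cite{pp}, or only unit vectors. The derivatives of $n_a$ can then be changed only along vectors $w_a$ orthogonal to $n^a$. We obtain first $P^{ab(cd)}w_av_b=0$ and then $(\nabla_dP^{abcd})w_av_b=0$, for $w,v$ orthogonal to $n$. Any $w,v$ spanning a spacelike plane are orthogonal to some vector of the prescribed norm, and such pairs form an open set. This gives \eq{cond}, and \eq{field} follows from (A1).

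Now impose (R2). It says that the quadratic term is unchanged by $\nabla_an_b\to\nabla_bn_a$, which means $P^{abcd}=P^{cdab}$. The divergence of $P$ then vanishes on every index. Hence the totally antisymmetric part $P^{[abcd]}$ is divergence-free by itself, and by the cyclic identity it does not contribute to $\cR_{ab}$. We discard it. \textit{Under (R1) and (R2) the problem is to find all identically divergence-free moduli of Riemann type.}

\subsection{Curvature as an obstruction}

In flat space a divergence-free tensor of Riemann type can be made from any function $\chi$, as $\delta^{abi}_{cdj}\partial_i\partial^j\chi$. I will now show that in a generic four dimensional spacetime no construction of this kind exists, however many derivatives it uses. The reason is that \eq{ricci} turns the differential condition into an algebraic one. Integrability conditions of a similar nature are known in the Riemann-Lanczos potential problem \cite{edgar}, and the examination of the highest derivatives in a divergence identity is standard \cite{lovelock,ap}.

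Let $D=4$ and let $\xi_a$ be timelike. Consider the linear equations
\begin{equation}
\sigma^{abcd}\xi_d=0,\qquad \cR^{ab}(\sigma)=\cR^{ba}(\sigma)
\label{alg}
\end{equation}
for a tensor $\sigma$ of Riemann type. Take an orthonormal frame with $\xi_a\propto\delta^0_a$. The first equation makes $\sigma$ purely spatial, so we can write
\begin{equation}
\sigma_{\alpha\beta\gamma\delta}=\epsilon_{\alpha\beta\mu}\epsilon_{\gamma\delta\nu}s_{\mu\nu},\qquad
R_{\alpha\beta\gamma\delta}=\epsilon_{\alpha\beta\mu}\epsilon_{\gamma\delta\nu}E_{\mu\nu},\qquad
R_{0\beta\gamma\delta}=\epsilon_{\gamma\delta\nu}B_{\beta\nu}.
\label{split}
\end{equation}
The matrices $s$ and $E$ are symmetric. The cyclic identity makes $B$ traceless, and there is no other restriction on $E$ or $B$. Contracting, we find
\begin{equation}
\cR_{0b}(\sigma)=0,\qquad
\cR_{\alpha0}(\sigma)=2\epsilon_{\alpha\beta\mu}(Bs)_{\beta\mu},\qquad
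\cR_{\alpha\beta}(\sigma)=2\left[\delta_{\alpha\beta}\,{\rm tr}(Es)-(Es)_{\alpha\beta}\right].
\end{equation}
So the second equation in (\ref{alg}) says that \textit{$Es$ and $Bs$ are both symmetric.} These are six linear equations for the six components of $s$.

Their determinant does not vanish identically. Take $E={\rm diag}(1,2,3)$ and $B_{12}=B_{23}=B_{31}=1$, with the other entries of $B$ zero. The symmetry of $Es$ makes $s$ diagonal. Then $(Bs)_{12}=s_{22}$, $(Bs)_{23}=s_{33}$ and $(Bs)_{31}=s_{11}$, while the transposed entries vanish. Hence $s=0$.

Call the curvature at an event \textit{generic} if \eq{alg} forces $\sigma=0$ for some timelike $\xi$. For fixed $\xi$ the determinant is a non-zero polynomial in the curvature, so generic curvatures form an open and dense set. For a generic curvature, continuity shows that \eq{alg} forces $\sigma=0$ for all $\xi$ in an open set.

Consider now a region in which the curvature is generic. Let $\cA$ be a linear differential operator of order at most $j$ which takes some fields $\chi$ to tensors of Riemann type. Let $\sigma(\xi)$ be its symbol of order $j$, obtained by replacing $\partial_a$ by $\xi_a$ in the terms with $j$ derivatives and giving $\chi$ any fixed value. Suppose that either
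\begin{itemize}
\item[(a)] $\nabla_d(\cA\chi)^{abcd}=0$ for all $\chi$, and $j\geq0$; or
\item[(b)] $\nabla_d(\cA\chi)^{abcd}$ contains at most first derivatives of $\chi$, and $j\geq3$.
\end{itemize}
In both cases the divergence has no terms with $j+1$ derivatives of $\chi$, which gives the first equation in (\ref{alg}). In both cases the double divergence has no terms with $j$ derivatives, and by \eq{ricci} this gives the second. Thus the polynomial $\sigma(\xi)$ vanishes on an open set, and so identically. The order of $\cA$ is therefore lower than $j$, and we can repeat the argument. \textit{In case (a) the operator $\cA$ vanishes. In case (b) it is of order at most two.}

\subsection{Einstein's equations without a derivative expansion}

Let $D=4$ and let $P^{abcd}$ be an identically divergence-free tensor of Riemann type, with the arbitrary dependence allowed in \eq{S}. We apply the above conclusion to three operators. The coefficients of each are continuous functions of the background fields and their derivatives at an event. If they vanish whenever the curvature is generic, they vanish always.

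First, vary $\psi$ at fixed metric. The change in $P$ is a linear differential operator acting on $\delta\psi$, and it is divergence-free. By case (a) it vanishes. \textit{The moduli cannot depend on the additional fields.}

Second, vary the metric by $h_{ab}$, and let $P'[h]$ be the change in $P^{abcd}$. Varying the identity $\nabla_dP^{abcd}=0$ gives
\begin{equation}
\nabla_dP'[h]^{abcd}=-\delta\Gamma^a_{de}P^{ebcd}-\delta\Gamma^b_{de}P^{aecd}-\delta\Gamma^d_{de}P^{abce}.
\label{lin}
\end{equation}
The right hand side contains at most first derivatives of $h_{ab}$, so case (b) applies. \textit{The moduli contain at most second derivatives of the metric.}

Third, let $\zeta^a$ be any vector field. The Lie derivative of the identity $\nabla_dP^{abcd}=0$ is \eq{lin} with $P'[h]$ replaced by $\pounds_\zeta P$ and $\delta\Gamma$ replaced by $\pounds_\zeta\Gamma$. But $\pounds_\zeta\Gamma$ is the value of $\delta\Gamma$ for $h=\pounds_\zeta g$. The operator
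\begin{equation}
\cA\zeta=\pounds_\zeta P-P'[\pounds_\zeta g]
\end{equation}
is therefore divergence-free, and by case (a) it vanishes. This says that the map $g\mapsto P$ commutes with infinitesimal coordinate transformations. The Taylor expansion of any orientation preserving transformation can be matched to finite order by a product of flows, so $P$ commutes with these too. \textit{The moduli are covariant.}

By (A3), the components of $P$ in an oriented orthonormal frame are now a smooth function $\mathsf{P}(R)$ of the curvature components, covariant under proper Lorentz transformations. This is the second order setting of ref.~\cite{navarro}, and in four dimensions we can finish directly. For independent vectors $p,e$ put $F_{ab}=p_ae_b-p_be_a$. The metric
\begin{equation}
g_{ab}=\eta_{ab}-\tfrac13R_{acbd}x^cx^d-\tfrac13e_ae_b(p\cdot x)^3
\end{equation}
has any prescribed curvature at the origin, together with $\nabla_iR_{abcd}=p_iF_{ab}F_{cd}$. The divergence condition then says that $p_a$ annihilates the tensor $d\mathsf{P}_R[F\otimes F]$, where $d\mathsf{P}_R$ is the derivative of $\mathsf{P}$ at $R$. Interchanging $p$ and $e$ shows that $e_a$ annihilates it too.

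In four dimensions a bivector annihilated by $p$ and $e$ is a multiple of the dual ${}^*F$. Hence $d\mathsf{P}_R[F\otimes F]$ is a multiple of ${}^*F\otimes{}^*F$. The double dual ${}^*Q^{*\,abcd}=\frac14\epsilon^{abij}\epsilon^{cdkl}Q_{ijkl}$ is an involution on tensors of Riemann type, and we have found that its composition with $d\mathsf{P}_R$ has every $F\otimes F$ as an eigenvector. By (A1) and (A2),
\begin{equation}
d\mathsf{P}_R[Q]=c(R)\,{}^*Q^*\qquad\text{for all }Q\text{ of Riemann type}.
\end{equation}
The symmetry of second derivatives gives $dc[Q_1]\,Q_2=dc[Q_2]\,Q_1$, and taking $Q_1,Q_2$ independent shows that $c$ is constant. Finally $\mathsf{P}(0)$ is a Lorentz invariant tensor of Riemann type, so it has the constant curvature form. Thus
\begin{equation}
P^{abcd}=c_1\left(g^{ac}g^{bd}-g^{ad}g^{bc}\right)+c_2\,{}^*R^{*\,abcd}
\label{P4}
\end{equation}
with two constants $c_1,c_2$. By the Lanczos identity in (A5), the second term adds only a multiple of $g_{ab}$ to $\cR_{ab}$. The first contributes $2c_1R_{ab}$. Combining this with Result 1 we reach the main theorem.

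\result{2}{Let $D=4$. Every identically divergence-free tensor of Riemann type which depends smoothly on the coordinates, the metric, additional fields and finitely many of their derivatives has the form (\ref{P4}). For every functional (\ref{S}) which satisfies (R1) and (R2), the field equations are exactly}
\begin{equation}
4c_1\left(R_{ab}-\tfrac14Rg_{ab}\right)=T_{ab}-\tfrac14Tg_{ab},\qquad c_1=\text{constant}.
\label{tracefree}
\end{equation}

If $c_1=0$ the only allowed sources are multiples of $g_{ab}$, and there is no theory of gravity. Otherwise put $c_1=1/32\pi G$. For a conserved source the Bianchi identity integrates \eq{tracefree}, as in ref.~\cite{tp}, to
\begin{equation}
G_{ab}+\Lambda g_{ab}=8\pi G\,T_{ab},
\end{equation}
with $\Lambda$ an integration constant.

This has a direct bearing on dark energy. The gravitational sector of such a theory cannot produce an $f(R)$ term, a varying $G$ or a coupling of the curvature to a preferred frame. \textit{The only dark energy it can supply is a constant $\Lambda$.} Anything else has to be put into $T_{ab}$.

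\section{Beyond four dimensions}

\subsection{How far the Lanczos-Lovelock series is unique}

For $D\geq5$ the equations (\ref{alg}) always have non-zero solutions; in $D=5$ they impose ten conditions on twenty spatial components. We therefore use a different method, based on the expansion about flat space. Throughout this subsection $P$ is an identically divergence-free tensor of Riemann type which depends smoothly on the metric and finitely many of its derivatives. It is assumed covariant under all coordinate transformations, including reflections.

Put $g=\eta+h$. Suppose that $P=\mathcal{O}(h^r)$, with
\begin{equation}
2r+2\leq D,
\label{range}
\end{equation}
and let $P_r$ be its term of order $r$. We shall show that $P_r$ is a multiple of the leading term of $P_{(r+1)}$.

By (A3), $P_r$ is a Lorentz covariant polynomial of degree $r$ in the linearised curvature and its partial derivatives. Introduce $r+1$ waves
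\begin{equation}
h^{(j)}_{ab}=e_{ja}e_{jb}\exp(p_j\cdot x),\qquad j=0,1,\dots,r,
\end{equation}
whose linearised curvatures are $-\frac12F_j\otimes F_j\exp(p_j\cdot x)$, with $F_j=p_j\wedge e_j$. Evaluate $P_r$ at $x=0$ on the sum of all the waves except the $i$-th, and let $\Pi_i$ be the part linear in each of them. Define
\begin{equation}
\phi_i=\Pi_i^{abcd}F_{i\,ab}F_{i\,cd}\qquad\text{(no sum over $i$)}.
\end{equation}
Superpositions of such waves match any $h_{ab}$ to any finite order at a point. Together with (A2), this shows that $\phi_0$ determines $P_r$.

Each $\phi_i$ is quadratic in every $e_j$ and in $p_i$. Its terms have degree at least two in each other $p_j$, and the excess counts the derivatives acting on the $j$-th curvature. By (A4), $\phi_i$ is a polynomial in the scalar products of the $2r+2$ vectors. Because of \eq{range}, these scalar products are independent variables.

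We have two conditions. The divergence condition at order $r$ gives
\begin{equation}
(p_1+\dots+p_r)\cdot\frac{\partial\phi_0}{\partial p_0}=0 .
\label{trans}
\end{equation}
The symmetry of $\cR^{ab}(P)$ at order $r+1$ gives $\omega_{ae}\sum_i\Pi_i^{abcd}F_i{}^e{}_bF_{i\,cd}=0$ for every antisymmetric $\omega_{ae}$. Let $\delta_i$ be the infinitesimal Lorentz transformation $\omega$ acting on $p_i$ and $e_i$ only. Since $\Pi_i$ does not contain these two vectors, the $i$-th term of the sum is $\frac14\delta_i\phi_i$. Hence
\begin{equation}
0=\sum_i\delta_i\phi_i=\sum_{i<j}\ \sum_{w\in\{p_i,e_i\}}\ \sum_{w'\in\{p_j,e_j\}}\omega_{ab}w'^aw^b\,\frac{\partial(\phi_i-\phi_j)}{\partial(w\cdot w')} .
\end{equation}
When the vectors are linearly independent, the numbers $\omega_{ab}w'^aw^b$ in this sum are arbitrary. So each derivative vanishes separately. \textit{A monomial which contains a scalar product between waves $i$ and $j$ has the same coefficient in $\phi_i$ as in $\phi_j$.}

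It helps to draw a monomial as a graph, with vertices $0,\dots,r$ and one edge (possibly a loop) for each scalar product. Take a monomial which occurs in $\phi_0$, and let $C$ be the connected component of the vertex $0$. By the last statement the monomial occurs in $\phi_j$ for every $j$ in $C$, and so it is quadratic in $p_j$. Every vertex of $C$ therefore has valence four. It follows that $C$ stays connected when any one edge is removed, since otherwise each piece would have exactly one vertex of odd valence.

Suppose now that the highest degree of $\phi_0$ in $p_1$ is $\ell\geq3$, and let $\hat\phi\neq0$ be the part of this degree. The terms of degree $\ell+1$ in \eq{trans} give
\begin{equation}
p_1\cdot\frac{\partial\hat\phi}{\partial p_0}=0 .
\label{top}
\end{equation}
In every monomial of $\hat\phi$ the vertex $1$ lies outside $C$. The operator in \eq{top} replaces one occurrence of $p_0$ by $p_1$; that is, it moves one end of an edge from the vertex $0$ to the vertex $1$. Since $C$ stays connected, the moved edge can be recognised in the new graph. It is the only edge at the vertex $1$ whose removal separates $1$ from $0$.

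The original monomial can thus be recovered from any monomial which it produces. Moreover, every monomial of $\hat\phi$ contains $p_0$, and so produces a non-empty sum of monomials with positive coefficients. No cancellation is possible in \eq{top}, and $\hat\phi=0$, which is a contradiction. The same holds for $p_2,\dots,p_r$. \textit{Hence $P_r$ contains no derivatives of the curvature.}

The rest is a Gram determinant argument like the one used for two index tensors in ref.~\cite{nn3}. The polynomial $\phi_0$ now depends on each wave only through $F_j\otimes F_j$. Separating degrees in \eq{trans} gives $p_j\cdot\partial\phi_0/\partial p_0=0$ for each $j\geq1$. The same holds with $e_j$ in place of $p_j$, because $F_j\otimes F_j$ is symmetric under their interchange. It also holds with $e_0$, because $F_0=p_0\wedge e_0$.

We may therefore replace $p_0$ by its part $p_0^\perp$ orthogonal to the other $2r+1$ vectors, whenever their Gram determinant $\cG'$ is non-zero. If $\cG$ is the Gram determinant of all $2r+2$ vectors, then $p_0^\perp\cdot p_0^\perp=\cG/\cG'$. This gives
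\begin{equation}
\cG'\phi_0=A\,\cG ,
\end{equation}
where the polynomial $A$ is the coefficient of $p_0\cdot p_0$ in $\phi_0$. By (A4), $\cG$ is irreducible. It does not divide $\cG'$, so it divides $\phi_0$. Both $\cG$ and $\phi_0$ are quadratic in each vector, and hence $\phi_0$ is a constant multiple of $\cG$.

For the tensor $P_{(r+1)}$, \eq{LL} gives $\phi_0=r!\,(-\frac12)^r4^{r+1}\cG$. Subtracting a multiple of $P_{(r+1)}$ from $P$ thus leaves a divergence-free tensor of Riemann type which is $\mathcal{O}(h^{r+1})$. We start at $r=0$ and continue as long as \eq{range} holds.

\result{3}{Let $K$ be the integer part of $D/2$. Let $P$ be a smooth, covariant, parity-even, identically divergence-free tensor of Riemann type, built from the metric and any finite number of its derivatives. Then there are constants $c_m$ with}
\begin{equation}
P=\sum_{m=1}^{K}c_mP_{(m)}+\mathcal{O}(h^{K}).
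\end{equation}

The remainder begins after the last Lanczos-Lovelock term, which is of order $h^{K-1}$. It can affect the field equations only at order $h^{K+1}$.

There are two useful consequences for polynomial moduli. Terms with different total numbers of derivatives are separately divergence-free, as one sees by rescaling the metric. A term with at most $D-2$ derivatives has degree less than $K$ in the Taylor coefficients of the metric in normal coordinates, so its remainder vanishes. \textit{The derivative expansion of ref.~\cite{tp} is therefore complete through $D-2$ derivatives.}

Next, suppose that one polynomial formula, with no explicit dependence on $D$, gives divergence-free moduli of Riemann type in every dimension. It has the Lanczos-Lovelock form for large $D$, by what we have just said. Evaluating it on the product of a spacetime with a flat space shows that it has this form for every $D$.

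\subsection{New theories from a counting argument}

It remains to ask whether the remainder in Result 3 can be non-zero, and whether (R2) was needed in Result 2. Both answers are yes, even if the new term in the field equations is required to be conserved. We look for solutions of
\begin{equation}
\nabla_dP^{abcd}=0,\qquad\nabla_a\cR^{ab}(P)=0
\label{system}
\end{equation}
for which $\cR_{ab}(P)$ is not a multiple of $g_{ab}$. There are two cases.
\begin{itemize}
\item[(I)] $D\geq5$ and $P$ is of Riemann type. There are $N=D^2(D^2-1)/12$ unknowns. The divergence $\nabla_dP^{abcd}$ is antisymmetric in $ab$ and has no totally antisymmetric part, so \eq{system} consists of $M=D(D^2-1)/3+D$ equations.
\item[(II)] $D=4$ and $P$ is only antisymmetric in each pair. Then $N=36$ and $M=24+4=28$.
\end{itemize}
In both cases $N>M$. That such a linear system has solutions containing a free function follows from a classical counting argument \cite{ore}. We need, in addition, solutions which are covariant, free of denominators and visible in the field equations.

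Let $\cI$ be the ring of polynomial scalar invariants, formed by contracting the curvature and its covariant derivatives with the metric. In normal coordinates these are polynomials in the Taylor coefficients of the metric. So $\cI$ has no zero divisors, and it has a field of fractions $\K$.

We use invariants as coordinates \cite{komar}, with the choice made in ref.~\cite{nntakens}, namely $y^A=\Box^{A-1}R$ for $A=1,\dots,D$. As shown there, these are independent for $g=e^{t\varphi}\eta$ with $\varphi=\sum_A(x^A)^{2A+1}$ and small $t\neq0$. Indeed $y^A=t(1-D)\Box^A\varphi+\mathcal{O}(t^2)$, and at the origin $d(\Box^A\varphi)$ is a non-zero multiple of $dx^A$. Hence
\begin{equation}
\Delta=\det g^{AB},\qquad g^{AB}=\nabla_ay^A\nabla^ay^B,
\end{equation}
is a non-zero element of $\cI$, and $\Delta\neq0$ on a dense set of Taylor coefficients. On this set the $y^A$ are coordinates, and the derivatives $\partial_A=g_{AB}\nabla^ay^B\nabla_a$ map $\K$ into itself. In these coordinates \eq{system} is a first order linear system with coefficients in $\K$.

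Now try the form
\begin{equation}
P[f]=\sum_{|I|\leq s}\partial^I(a_If),\qquad a_I\in\K^N,
\label{ansatz}
\end{equation}
where $I$ is a multi-index, and demand that \eq{system} hold identically in the function $f$. Any linear differential operator can be written with its coefficients standing to the right of the derivatives. The left hand sides of \eq{system} then become $\sum_{|J|\leq s+1}\partial^J(b_Jf)$, where the $b_J\in\K^M$ are linear combinations of the \textit{undifferentiated} $a_I$. So $b_J=0$ is a system of linear algebraic equations over $\K$. Its space of solutions $V_s$ satisfies
\begin{equation}
\dim V_s\geq N\binom{s+D}{D}-M\binom{s+D+1}{D}=\left[N-M-\frac{MD}{s+1}\right]\binom{s+D}{D}.
\label{lower}
\end{equation}

Let $V'_s\subset V_s$ be the subspace in which $\cR_{ab}(P[f])$ is a multiple of $g_{ab}$ for all $f$. These are the solutions which do not affect the field equations. If an element of $V'_s$ has order $j$, its symbol $\sigma=\sum_{|I|=j}a_I\xi^I$ satisfies
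\begin{equation}
\sigma^{abcd}\xi_d=0,\qquad \cR_{ab}(\sigma)=\frac1D\,g_{ab}\,\cR^c{}_c(\sigma).
\label{alg2}
\end{equation}
Let $\kappa$ be the dimension of the solution space of \eq{alg2} over the field $\K(\xi)$. Then there are $\kappa$ components of $\sigma$ which determine all the others, and each is a homogeneous polynomial of degree $j$ in $\xi$. Summing over $j$ gives
\begin{equation}
\dim V'_s\leq\kappa\sum_{j=0}^s\binom{j+D-1}{D-1}=\kappa\binom{s+D}{D}.
\label{upper}
\end{equation}
Comparing Eqs.~(\ref{lower}) and (\ref{upper}), we see that \textit{$V_s\neq V'_s$ for large $s$, provided $\kappa<N-M$.}

To bound $\kappa$ it is enough to solve \eq{alg2} for one curvature and one $\xi$. This is because the rank of the system does not depend on the frame and cannot decrease under a small perturbation, while a small perturbation suffices to make $\Delta\neq0$. We take an orthonormal frame and $\xi_a=\delta^0_a$.

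In case (I), put $q=D-1$. The tensor $\sigma$ is spatial and has $q^2(q^2-1)/12$ components. Since $\cR_{00}(\sigma)=0$, \eq{alg2} includes the $q^2$ equations $\cR_{\alpha\beta}(\sigma)=0$. A linear relation among these is a matrix $U$ with $U_{\alpha\beta}\cR_{\alpha\beta}(\sigma)=0$ for all spatial $\sigma$. This expression is one quarter of the contraction of $\sigma$ with the tensor
\begin{equation}
U_{\alpha\mu}R_{\mu\beta\gamma\delta}+U_{\beta\mu}R_{\alpha\mu\gamma\delta}+U_{\gamma\mu}R_{\alpha\beta\mu\delta}+U_{\delta\mu}R_{\alpha\beta\gamma\mu},
\label{UR}
\end{equation}
which is itself of Riemann type and must therefore vanish. Choose $R_{\alpha\beta\alpha\beta}=\alpha+\beta$ for $\alpha\neq\beta$ (no sum), with all components not related to these by symmetry equal to zero. For distinct $\alpha,\beta,\gamma$, the $\alpha\beta\alpha\beta$ and $\alpha\gamma\beta\gamma$ components of (\ref{UR}) give
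\begin{equation}
U_{\alpha\alpha}+U_{\beta\beta}=0,\qquad(\beta+\gamma)U_{\alpha\beta}+(\alpha+\gamma)U_{\beta\alpha}=0\qquad\text{(no sums)}.
\end{equation}
The first set of equations removes the diagonal of $U$. Since $q\geq4$, the second is available for two values $\gamma,\gamma'$, and the determinant of this pair of equations is $(\beta-\alpha)(\gamma'-\gamma)\neq0$. So $U=0$ and the $q^2$ equations are independent. Therefore
\begin{equation}
\kappa\leq\frac{q^2(q^2-1)}{12}-q^2<\frac{q^2(q^2-1)}{12}-\frac{(q+1)(q+2)}{2}=N-M .
\end{equation}
The strict inequality is $q^2-3q-2>0$, which holds for $q\geq4$.

In case (II), only the last pair of indices of $\sigma$ is spatial, which leaves 18 components. Choose $R_{abcd}=g_{ac}g_{bd}-g_{ad}g_{bc}$. Then $\cR_{a0}(\sigma)=0$ and $\cR_{a\beta}(\sigma)=2\sigma_{a\gamma\beta\gamma}$, so \eq{alg2} requires $\sigma_{a\gamma\beta\gamma}=0$. For $a=0$ these are three independent conditions on the nine components $\sigma_{0\alpha\beta\gamma}$. For the spatial components use \eq{split}, with $s_{\mu\nu}$ no longer symmetric. The conditions read $s_{\beta\alpha}=\delta_{\alpha\beta}s_{\mu\mu}$, and they force $s_{\mu\nu}=0$. Hence $\kappa\leq6<8=N-M$.

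In both cases we can therefore fix an operator (\ref{ansatz}) which belongs to $V_s$ but not to $V'_s$. It remains to remove the denominators. Let $\Theta\in\cI$ be the product of $\Delta$ and the denominators of the $a_I$, and take $f=\Theta^Lf_0$ with $f_0\in\cI$. Each derivative $\partial_A$ maps $\Theta^L\cI$ into $\Theta^{L-2}\cI$, and the coordinate basis vectors have only $\Delta$ in their denominators. So there is an integer $L_0$ such that, for $L\geq L_0$, the tensor $P[f]$ is $\Theta^{L-L_0}$ times a polynomial in the curvature and its covariant derivatives. It satisfies \eq{system} where $\Theta\neq0$, and hence for all metrics by continuity.

The trace-free part of $\cR_{ab}(P[\Theta^Lf_0])$ is a non-zero linear differential operator acting on $f_0$. It cannot annihilate every monomial in the coordinates $y^A$, and we choose for $f_0$ a monomial which it does not annihilate. Finally $\Theta$ vanishes in flat space, so $P[f]$ vanishes there to as high an order as we please.

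\result{4}{In case (I) and in case (II), for every integer $\ell$ there is a tensor $\hat P=\mathcal{O}(h^\ell)$, polynomial in the curvature and its covariant derivatives, which satisfies \eq{system} for all metrics and for which the trace-free part of $\cR_{ab}(\hat P)$ is not identically zero.}

Add $\hat P$ to the Einstein moduli in \eq{S0}. By Result 1 the functional satisfies (R1), and in case (I) it satisfies (R2) as well. For a conserved source, \eq{field} integrates to
\begin{equation}
G_{ab}+16\pi G\,\cR_{ab}(\hat P)+\Lambda g_{ab}=8\pi G\,T_{ab},
\end{equation}
with $\Lambda$ again an integration constant. For $\ell\geq D/2$ these are not Lanczos-Lovelock equations, because those are polynomials of degree at most $D/2$ in the curvature. Since $\ell$ is arbitrary, there are infinitely many linearly independent corrections of this kind.

\section{Conclusions}

The principle of ref.~\cite{tp} was offered as a long wavelength description, with Einstein's theory as the first term of an expansion. In four dimensions it is much stronger than that, since no local correction to the field equations is possible at any order. The limitations of this result are the following.
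\begin{itemize}
\item
Nothing here fixes the value of $\Lambda$. The suggestion in ref.~\cite{tp} that it arises from vacuum fluctuations is neither used nor tested.
\item
The proof uses (R1) for general backgrounds, including those with matter. For a vacuum metric the matrix $B$ in \eq{split} is symmetric, so $s_{\mu\nu}=\delta_{\mu\nu}$ solves \eq{alg} and the curvature is not generic. Moduli which are conserved only on a restricted class of backgrounds are not covered, and neither are non-local moduli.
\item
Result 4 is an existence theorem. I have not found the simplest of the new theories, classified them or studied their initial value problem.
\end{itemize}

Within these limits, the following has been established.
\begin{enumerate}
\item
The antisymmetry and the conservation of the moduli follow from the principle. Terms in $W$ other than the quadratic one do not change the field equations.
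\item
In four dimensions, if strain and rotation do not mix, the field equations are Einstein's, with a constant $G$ and with $\Lambda$ an integration constant. One need not assume that the moduli are covariant, polynomial, of second order or independent of other fields.
\item
In $D$ dimensions, parity-even covariant moduli built from the metric agree with the Lanczos-Lovelock series through the order at which it ends, whatever the number of derivatives. A polynomial formula valid in all dimensions agrees with it exactly.
\item
Exact uniqueness fails in every dimension above four. It also fails in four dimensions if strain and rotation mix.
\end{enumerate}

The second statement makes this form of emergent gravity refutable. An effective field theory of the metric can accommodate a correction to the vacuum equations which is cubic in the curvature. A four dimensional functional satisfying (R1) and (R2) cannot, whatever the microscopic origin of its moduli.

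\section*{Appendix: Standard facts used in the text}

\noindent(A1) If every member of a connected, spanning set of non-zero vectors is an eigenvector of a linear map on a finite dimensional space, the map is a multiple of the identity. Indeed, the eigenvalue is a continuous function on the set and takes only finitely many values.

\medskip\noindent(A2) A tensor $Q$ of Riemann type vanishes if $Q^{abcd}p_ae_bp_ce_d=0$ for all $p,e$. This is the statement that the sectional curvatures determine the curvature. Equivalently, the tensors $F\otimes F$ with $F=p\wedge e\neq0$ span the tensors of Riemann type. They form a connected set, because the independent pairs $(p,e)$ do.

\medskip\noindent(A3) A covariant tensor built from the metric and its first $k$ derivatives is, in an orthonormal frame, a Lorentz covariant function of the Taylor coefficients of orders $2,\dots,k$ of the metric in normal coordinates \cite{epstein,navarro}. These coefficients range over a vector space. They are polynomials in the curvature and its covariant derivatives, without constant terms, and the one of order two is $-\frac13R_{acbd}x^cx^d$.

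\medskip\noindent(A4) A polynomial in several vectors which is invariant under the full Lorentz group is a polynomial in their scalar products. For at most $D$ vectors these products are algebraically independent \cite{weyl}. The determinant of a symmetric matrix is an irreducible polynomial in its independent entries \cite{bocher}.

\medskip\noindent(A5) The tensors in \eq{LL} are of Riemann type and divergence-free \cite{pk,labbi}. In four dimensions $P_{(2)}=-4\,{}^*R^*$, and the Lanczos identity \cite{lanczos} states that
\begin{equation}
{}^*R^{*}{}_{a}{}^{ijk}R_{bijk}=\tfrac14\,g_{ab}\,{}^*R^{*\,ijkl}R_{ijkl}.
\end{equation}

\end{document}
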